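\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfal}{\boldsymbol{\alpha}}
\newcommand{\bfbe}{\boldsymbol{\beta}}
\newcommand{\bfga}{\boldsymbol{\gamma}}
\newcommand{\wk}{\widetilde{\mathbf{k}}}
\newcommand{\wx}{\widetilde{\mathbf{x}}}
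\newcommand{\grB}{\mathfrak{B}}
\newcommand{\grS}{\mathfrak{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Sarnak's saturation problem via the Brun--Hooley sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schindler and Sofos proved that a system of forms of large Birch rank in $n$
variables has many integer zeros of size $B$ whose coordinates have no prime
factor below $B^{1/u}$, where $u$ grows like $\log n/\log\log n$. We give a
short proof of their theorem, with a smaller $u$ and under Birch's own rank
condition. It uses no smooth weights, no geometry of numbers in lopsided boxes,
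no preliminary sieve and no Rosser--Iwaniec sieve. The main inputs are
classical lemmas from Birch's paper and the Bonferroni inequalities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a system $\bff=(f_1,\ldots,f_R)$ of integer forms of degree $d\geq2$
in $n$ variables. Sarnak's saturation problem asks whether the variety
$\bff(\bfx)=\mathbf{0}$ has an abundance of integer points whose coordinates
have boundedly many prime factors. The Birch rank $\grB(\bff)$ is the
codimension in $\C^n$ of the locus where the Jacobian matrix of $\bff$ has rank
less than $R$. Birch~\cite{Bir} counted the integer points under the condition
\begin{equation}\label{eq:birch}
K>K_0,\quad\text{where}\quad
K:=2^{1-d}\grB(\bff),\quad K_0:=R(R+1)(d-1).
\end{equation}
Points with prime coordinates were found by Cook and Magyar~\cite{CM} when the
rank is much larger; see Liu and Xie~\cite{LX} for recent bounds.

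Write $P^-(x)$ for the least prime factor of $x\in\N$, with $P^-(1)=\infty$.
Under~\eqref{eq:birch} and local conditions, Magyar and
Titichetrakun~\cite{MT} produced many zeros of size $B$ with
$P^-(x_1\cdots x_n)>B^{1/u}$, where $u\ll_{d,R}n^{3/2}$. Schindler and
Sofos~\cite{SS} lowered this to $u\ll_{d,R}n$. Their main theorem reaches
$u\ll_{d,R}\log n/\log\log n$ under a stronger rank condition. Rydin
Myerson~\cite[App.~A]{RM} has recently refined their approach and given revised
statements of their theorems. He obtains the logarithmic bound for smooth
complete intersections with $n>\max\{R^2(d^2-1)2^{d-1}+R-1,8\}$,
see~\cite[Th.~1.4]{RM}. Our purpose is to give a short, direct proof of the
logarithmic bound. It turns out to work whenever~\eqref{eq:birch} holds.

\subsection{Summary of the results}

The local condition, as in~\cite{SS}, is that
\begin{equation}\label{eq:local}
\bff\text{ has a non-singular zero in }(0,1)^n
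\text{ and, for each prime }p,\text{ one in }(\Z_p^\times)^n.
\end{equation}
Put
\[
\theta:=\frac{1-K_0/K}{R(R+3)d},\qquad m:=\min\{l\in\N:l!\geq n\}.
\]

\begin{theorem}\label{thm:main}
If~\eqref{eq:birch} and~\eqref{eq:local} hold, then for all sufficiently large
$B$,
\[
\#\big\{\bfx\in\Z^n\cap(0,B]^n:\bff(\bfx)=\mathbf{0},\
P^-(x_1\cdots x_n)>B^{\theta/(2m+7)}\big\}\gg\frac{B^{n-Rd}}{(\log B)^n}.
\]
\end{theorem}

This contains the main theorem of~\cite{SS}. The constants appearing there are
\begin{gather*}
\Upsilon=\frac{dK}{d-1}\Big(d-\frac1R\Big)+R,\qquad
\rho=4R(R+1)d\Big(1+\frac{d}{2R(d-1)+1}+\frac{3Rd}{3R(d-1)+1}\Big),\\
E=\frac{d(K-R^2(d-1))}{2R(d-1)}+R+K+\frac{2dK}{d-1}-Rd,\\
\theta'=\min\Big\{\frac1\rho,\ \frac1{2Rd+1},\ 1-\frac{Rd}{K},\
\frac{K-K_0}{4R(R+1)dE}\Big\}.
\end{gather*}
(Their formula adds $\max\{0,\frac{K-K_0}{4R(R+1)d}-R-K+Rd\}$ to $E$. This term
is zero, because $K>K_0\geq R(d-1)$.)

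\begin{theorem}[Schindler and Sofos {\cite[Th.~1.1]{SS}}]\label{thm:SS}
For some absolute constant $c_0>0$ the following holds. Suppose that $\bff$
satisfies~\eqref{eq:local} and
\[
\grB(\bff)>\max\big\{2^{d-1}K_0,\ 2^{d-1}(d-1)R^2+(R+1)(\Upsilon+1),\
2^{d-1}(d^2-1)R^2\big\}.
\]
Then $\theta'\gg_{d,R}1$, and for all sufficiently large $B$,
\[
\#\Big\{\bfx\in\Z^n\cap(0,B]^n:\bff(\bfx)=\mathbf{0},\
P^-(x_1\cdots x_n)>B^{\theta'\frac{\log\log n}{c_0\log n}}\Big\}
\gg\frac{B^{n-Rd}}{(\log B)^n}.
\]
\end{theorem}

The deduction in \S\ref{s:proof} uses only the first term of the maximum. For
large $n$ it allows any $c_0>1/2$, where~\cite{SS} has $c_0=3$. We have not
compared our exponent with the revised constants in~\cite[App.~A]{RM}.

\subsection{The vector sieve and the Brun--Hooley sieve}

The overall plan is due to Schindler and Sofos. One counts zeros with
$k_i\mid x_i$, letting every $k_i$ range up to a power of $B$ that does not
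shrink with $n$. One then combines sieves for the separate coordinates by a
product inequality, as in the vector sieve of Br\"udern and Fouvry~\cite{BF}.
The simplification comes from three changes.

First, the error in the count has to carry the factor $(k_1\cdots k_n)^{-1}$.
In~\cite[\S2]{SS} this is achieved by reworking Birch's method for lopsided
boxes with smooth weights. We cut the exponential sum into cubes and apply
Birch's lemma to each cube as it stands. The number of cubes supplies the
factor. (A similar dissection occurs at a later step of the Weyl inequality
in~\cite{SS}.)

Second,~\cite[\S3]{SS} estimates with small \emph{relative} error the
probability that a prime $p$ divides a given set of coordinates. Such estimates
fail for large sets, and this is the source of the extra rank conditions. We
need only an \emph{absolute} error $O(p^{-1-\delta})$. It follows at once on
detecting divisibility by additive characters, since Weyl's inequality ignores
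linear terms. That uniformity is classical; Wang~\cite[\S2]{Wang} also uses it
for local factors, in a problem with friable coordinates.

Third, we replace the Rosser--Iwaniec weights and the preliminary sieve
of~\cite[\S5]{SS} by Hooley's almost pure sieve~\cite{Hoo}, in the form given
by Ford and Halberstam~\cite{FH}, who anticipated a connection with the vector
sieve. The primes are grouped into blocks on which $\sum1/p$ is bounded, and
inclusion--exclusion is truncated in each block and each coordinate. Within
such a block, absolute errors are harmless. Truncation at depth $r$ loses about
$1/r!$ per coordinate, which explains the condition $m!\geq n$.

\begin{notation}
We write $\wk=k_1\cdots k_n$, and $\bfk\mid\bfx$ means that $k_i\mid x_i$ for
all $i$. The supremum norm is $|\cdot|$, and $\|\cdot\|$ is the distance in
that norm to the nearest integer vector. Also $e(t)=e^{2\pi it}$, and $\nu(k)$
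is the number of distinct primes dividing $k$. Boxes have sides parallel to the
axes. The number $\eps>0$ is arbitrarily small and may change from line to
line. Unless stated otherwise, implied constants depend only on $\bff$, $\eps$
and the exponent $\vartheta$ of Theorem~\ref{thm:level}. From now on we
assume~\eqref{eq:birch} and~\eqref{eq:local}, so that $n\geq5$, $m\geq3$ and
\[
\Theta:=\frac{K}{R(d-1)}>R+1.
\]
\end{notation}

\section{A version of Birch's theorem with divisibility conditions}
\label{s:birch}

For $\bfk\in\N^n$ let $N(\bfk)$ be the number of $\bfx\in\Z^n\cap(0,B]^n$ with
$\bff(\bfx)=\mathbf{0}$ and $\bfk\mid\bfx$. Let $G_\bfk(\bfa/q)$ be the mean
value of the periodic function $\one_{\bfk\mid\bfx}\,e(\bfa\cdot\bff(\bfx)/q)$
on $\Z^n$, and define
\begin{gather*}
A_\bfk(q):=\sum_{\substack{\bfa\bmod q\\\gcd(\bfa,q)=1}}G_\bfk(\bfa/q),\qquad
\grS(\bfk):=\sum_{q=1}^\infty A_\bfk(q),\\
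\Phi(\bfga):=\int_{[0,1]^n}e(\bfga\cdot\bff(\bfy))\dd\bfy,\qquad
J:=\int_{\R^R}\Phi(\bfga)\dd\bfga.
\end{gather*}
The series and the integral converge absolutely, by Lemmas~\ref{lem:complete}
and~\ref{lem:classical}(iii) below.

\begin{theorem}\label{thm:level}
For each $\vartheta\in(0,\theta)$ there is $\eta>0$ such that, for large $B$,
\[
\sum_{|\bfk|\leq B^\vartheta}\big|N(\bfk)-J\grS(\bfk)B^{n-Rd}\big|
\ll B^{n-Rd-\eta}.
\]
\end{theorem}

We quote three facts from the classical proof of Birch's theorem, none of which
involves divisibility conditions. For
$\bfh=(\bfh_1,\ldots,\bfh_{d-1})\in\Z^{(d-1)n}$ write
$\partial_\bfh=(\bfh_1\cdot\nabla)\cdots(\bfh_{d-1}\cdot\nabla)$. If
$\deg F\leq d$, then $\partial_\bfh\nabla F$ is a constant vector that depends
only on $\bfh$ and the degree $d$ part of $F$.

\begin{lemma}\label{lem:classical}
Let $1\leq H\leq P$.
\begin{enumerate}
\item[(i)] If $F\in\R[y_1,\ldots,y_n]$ has degree at most $d$ and
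$\mathcal{B}$ is a box with sides at most $P$, then
\[
\Big|\frac1{P^n}\sum_{\bfy\in\Z^n\cap\mathcal{B}}e(F(\bfy))\Big|^{2^{d-1}}
\ll_{n,d,\eps}\frac{P^\eps}{H^{(d-1)n}}
\#\big\{|\bfh|\leq H:\|\partial_\bfh\nabla F\|\leq H^{d-1}P^{-d}\big\}.
\]
\item[(ii)] Let $\bfg$ be a system of $R$ forms of degree $d$ in $n$ variables,
and let $M(\bfh)$ be the $R\times n$ matrix with rows $\partial_\bfh\nabla g_r$.
Then $M(\bfh)$ has rank less than $R$ for only
$O_{n,d,R}(H^{(d-1)n-\grB(\bfg)})$ tuples $\bfh$ with $|\bfh|\leq H$.
\item[(iii)] We have $\Phi(\bfga)\ll(1+|\bfga|)^{-\Theta+\eps}$.
\end{enumerate}
\end{lemma}

Part (i) is~\cite[Lem.~2.4]{Bir}, or~\cite[Lem.~14.2]{Sch}. There $\log H/\log
P$ is fixed; to make the bound uniform, round this ratio down to a multiple of
$\eps$ and note that the count is positive and non-decreasing in $H$. In (ii)
the tuples lie on a variety of bounded degree, whose dimension is at most
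$(d-1)n-\grB(\bfg)$ by~\cite[Lem.~3.3]{Bir}. The standard
bound~\cite[Th.~3.1]{Bro} for integer points then applies, and it is
independent of the coefficients. Part (iii) is~\cite[Lem.~5.2]{Bir}.

For $B\geq1$ define the height of $\bfal\in(\R/\Z)^R$ by
\[
\hgt(\bfal)=\hgt_B(\bfal):=\min_{q\in\N}\max\{q,B^d\|q\bfal\|\}.
\]
Dirichlet's theorem gives $q\leq B^R$ with $\|q\bfal\|\leq1/B$. Also, for each
$q$, the set where $\|q\bfal\|\leq TB^{-d}$ has measure at most
$(2TB^{-d})^R$. Hence
\begin{equation}\label{eq:height}
\hgt(\bfal)\leq B^{R(d-1)},\qquad
\meas\{\bfal:\hgt(\bfal)\leq T\}\ll T^{R+1}B^{-Rd}.
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $|\bfk|\leq D\leq B$. Uniformly in $\bfal$ and $\bfb\in\R^n$,
\[
\sum_{\bfx\in(0,B]^n,\ \bfk\mid\bfx}e(\bfal\cdot\bff(\bfx)+\bfb\cdot\bfx)
\ll\frac{B^{n+\eps}}{\wk}\Big(\frac{D^{Rd}}{\hgt(\bfal)}\Big)^{\Theta}.
\]
\end{lemma}

\begin{proof}
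Put $x_i=k_iy_i$ and $\bfg(\bfy)=\bff(k_1y_1,\ldots,k_ny_n)$. Then
$\grB(\bfg)=\grB(\bff)$, and $\bfg$ has integer coefficients of size $O(D^d)$.
The range of $\bfy$ splits into $\prod_i\lceil D/k_i\rceil\leq(2D)^n/\wk$ boxes
with sides at most $P:=B/D$.

Let $C\geq1$ be a large constant depending on $\bff$, and define $L,H>0$ by
\[
CL^R=\hgt(\bfal),\qquad D^dH^{d-1}=L.
\]
If $H<1$, the lemma follows from the trivial bound $B^n/\wk$. Otherwise
$1\leq H\leq P$, since $L\leq B^{d-1}$ by~\eqref{eq:height}. We apply
Lemma~\ref{lem:classical}(i) to each box. The tuples to be counted satisfy
\[
\|\bfal M(\bfh)\|\leq H^{d-1}P^{-d}=LB^{-d},
\]
and $M(\bfh)$ has integer entries of size $O(L)$. Suppose that one such matrix
has a non-zero $R\times R$ minor, of absolute value $q$. Then $q\ll L^R$, and
Cramer's rule gives $\|q\bfal\|\ll L^RB^{-d}$. Thus $\hgt(\bfal)\ll L^R$ with a
constant independent of $C$, which is false if $C$ is large enough.

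So all these matrices have rank less than $R$. By
Lemma~\ref{lem:classical}(ii), each box contributes $O(P^{n+\eps}H^{-K})$. It
remains to multiply by the number of boxes and to note that
$H^{-K}=(CD^{Rd}/\hgt(\bfal))^\Theta$.
\end{proof}

\begin{lemma}\label{lem:complete}
For all $\bfk\in\N^n$ and $q\in\N$ we have
$\displaystyle A_\bfk(q)\ll q^{R-\Theta+\eps}\prod_{i=1}^n\frac{\gcd(k_i,q)}{k_i}$.
\end{lemma}

\begin{proof}
Let $\gcd(\bfa,q)=1$. Detecting $\bfk\mid\bfx$ by additive characters, we see
that $\wk\,G_\bfk(\bfa/q)$ is the sum, over all $b_i\bmod k_i$, of the mean
value of
\[
e\Big(\frac{\bfa\cdot\bff(\bfx)}q+\sum_{i=1}^n\frac{b_ix_i}{k_i}\Big).
\]
Shifting $x_i$ by $q$ shows that this mean vanishes unless $k_i\mid qb_i$ for
every $i$. That leaves $\prod_i\gcd(k_i,q)$ terms, each of period $q$ in every
variable. To each we apply Lemma~\ref{lem:weyl} with $B=q$ and $D=1$. Since
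$\|q'\bfa/q\|\geq1/q$ for $1\leq q'<q$, we have $\hgt_q(\bfa/q)\geq q$. Each
mean is therefore $O(q^{-\Theta+\eps})$, and we finish by summing over $\bfa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Put $D=B^\vartheta$ and $Q=B^{1/(R+3)}$, so that $DQ\leq B$. Let
$S_\bfk(\bfal)$ be the sum in Lemma~\ref{lem:weyl} with $\bfb=\mathbf{0}$. Its
integral over $(\R/\Z)^R$ is $N(\bfk)$. By Lemma~\ref{lem:weyl},
\eqref{eq:height} and a dyadic decomposition,
\begin{equation}\label{eq:minor}
\int_{\hgt(\bfal)>Q}|S_\bfk(\bfal)|\dd\bfal
\ll\frac{B^{n-Rd+\eps}}{\wk}D^{Rd\Theta}Q^{R+1-\Theta}.
\end{equation}

The set where $\hgt(\bfal)\leq Q$ consists of the points $\bfal=\bfa/q+\bfbe$
with $q\leq Q$, $\gcd(\bfa,q)=1$ and $|\bfbe|\leq Q/(qB^d)$. These arcs are
disjoint, as $2Q^2<B^d$. For such an $\bfal$, tile $(0,\infty)^n$ by half-open
boxes $\mathcal{C}$ with sides $qk_1,\ldots,qk_n$. Each contains
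$\vol(\mathcal{C})/\wk$ points with $\bfk\mid\bfx$, and the sum of
$e(\bfa\cdot\bff(\bfx)/q)$ over these points is
$\vol(\mathcal{C})G_\bfk(\bfa/q)$. On a box inside $(0,B]^n$, the phase
$\bfbe\cdot\bff$ varies by $O(qD|\bfbe|B^{d-1})=O(QD/B)$. The other boxes
meeting $(0,B]^n$ have total volume $O(QDB^{n-1})$. Since $|G_\bfk|\leq1/\wk$,
we obtain
\[
S_\bfk(\bfal)=B^nG_\bfk(\bfa/q)\Phi(B^d\bfbe)+O(QDB^{n-1}/\wk).
\]
Integrating, and using~\eqref{eq:height} and $Q^{R+2}/B=1/Q$, gives
\begin{equation}\label{eq:major}
\int_{\hgt(\bfal)\leq Q}S_\bfk(\bfal)\dd\bfal
=B^{n-Rd}\sum_{q\leq Q}A_\bfk(q)\int_{|\bfga|\leq Q/q}\Phi(\bfga)\dd\bfga
+O\Big(\frac{B^{n-Rd}}{\wk}\cdot\frac DQ\Big).
\end{equation}

We now sum over $|\bfk|\leq D$. We have
$\sum_{k\leq D}\gcd(k,q)/k\leq\sum_{l\mid q}(1+\log D)\ll(qB)^\eps$. Hence
$\sum_\bfk1/\wk\ll B^\eps$ and, by Lemma~\ref{lem:complete},
$\sum_\bfk|A_\bfk(q)|\ll B^\eps q^{R-\Theta+\eps}$. In view of
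Lemma~\ref{lem:classical}(iii), replacing the sum over $q$ in~\eqref{eq:major}
by $J\grS(\bfk)$ costs in total
\[
\ll B^{n-Rd+\eps}\Big(\sum_{q\leq Q}q^{R-\Theta}(Q/q)^{R-\Theta}
+\sum_{q>Q}q^{R-\Theta+\eps}\Big)\ll B^{n-Rd+\eps}Q^{R+1-\Theta}.
\]
Together with~\eqref{eq:minor} and~\eqref{eq:major}, this bounds the sum in the
theorem by
\[
\ll B^{n-Rd+\eps}\big(D^{Rd\Theta}Q^{R+1-\Theta}+D/Q\big)
=B^{n-Rd+\eps}\big(B^{Rd\Theta(\vartheta-\theta)}+B^{\vartheta-1/(R+3)}\big).
\]
This suffices, because $\vartheta<\theta<1/(R+3)$.
\end{proof}

\section{Local densities}\label{s:local}

The integral $J$ is positive for the usual reason. As $\Phi$ is integrable, the
image under $\bff$ of Lebesgue measure on $[0,1]^n$ has a continuous density,
whose value at $\mathbf{0}$ is $J$. By~\eqref{eq:local} and the implicit
function theorem, the set where $|\bff|\leq t$ has measure $\gg t^R$ for
small~$t$.

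For a prime $p$ and a set $I\subseteq\{1,\ldots,n\}$ let
\[
\sigma_p(I):=\lim_{l\to\infty}p^{-l(n-R)}
\#\{\bfx\bmod p^l:\bff(\bfx)\equiv\mathbf{0}\bmod p^l,\
p\mid x_i\text{ for all }i\in I\}.
\]

\begin{lemma}\label{lem:sigma}
These limits exist, and there is $\delta>0$ such that
$\sigma_p(I)=p^{-\#I}+O(p^{-1-\delta})$ for all $p$ and $I$. If every $k_i$ is
square-free, then $\grS(\bfk)=\prod_p\sigma_p(\{i:p\mid k_i\})$.
\end{lemma}

\begin{proof}
Let $\bfk(p,I)$ have entries $p$ at the indices in $I$, and $1$ elsewhere. By
orthogonality, the quantity under the limit equals
$\sum_{0\leq t\leq l}A_{\bfk(p,I)}(p^t)$. The term $t=0$ is $p^{-\#I}$. By
Lemma~\ref{lem:complete} the others are $O(p^{t(R-\Theta+\eps)})$, and
$\Theta>R+1$. This proves the first assertion. For the second, put
$I(p)=\{i:p\mid k_i\}$. If $q=\prod_pp^{t_p}$, the Chinese remainder theorem
gives $A_\bfk(q)=\prod_pA_{\bfk(p,I(p))}(p^{t_p})$. Now sum over $q$.
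\end{proof}

By~\eqref{eq:local} and Hensel's lemma, there are $\gg_pp^{l(n-R)}$ zeros
modulo $p^l$ with no coordinate divisible by $p$. In particular
$\sigma_p(\varnothing)>0$, and so $\grS:=\prod_p\sigma_p(\varnothing)>0$.

Choose a zero $\bfx$ modulo $p^l$ uniformly at random. By
inclusion--exclusion, the distribution of the set $\{i:p\mid x_i\}$ has a limit
as $l\to\infty$. Let $I_p$ be a random set with this limiting distribution,
chosen independently for different primes. By Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:approx}
\PP(I\subseteq I_p)=\frac{\sigma_p(I)}{\sigma_p(\varnothing)}
=p^{-\#I}+O(p^{-1-\delta}).
\end{equation}
It follows that $\pi_p:=\PP(I_p=\varnothing)=(1-1/p)^n+O(p^{-1-\delta})$. Each
$\pi_p$ is positive by the count from Hensel's lemma, so Mertens' theorem gives
\begin{equation}\label{eq:pi}
\prod_{p\leq z}\pi_p\gg(\log z)^{-n}\qquad(z\geq2).
\end{equation}
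Given $z$, put $\Pi=\prod_{p\leq z}p$ and define a random vector $\bfX\in\N^n$
by $X_i=\prod_{p\leq z,\ i\in I_p}p$. The product formula in
Lemma~\ref{lem:sigma} then says that
\begin{equation}\label{eq:model}
\grS(\bfk)=\grS\cdot\PP(\bfk\mid\bfX)\qquad
\text{whenever }k_1,\ldots,k_n\text{ divide }\Pi.
\end{equation}
Here and below, $\PP(\bfk\mid\bfX)$ is the probability that $\bfk$ divides
$\bfX$.

\section{Multidimensional Brun--Hooley sieve}\label{s:sieve}

\begin{proposition}\label{prop:sieve}
For all large $z$ there is a function
$\Lambda(\bfx)=\sum_{\bfk\mid\bfx}\lambda_\bfk$ on $\N^n$ such that:
\begin{enumerate}
\item[(i)] $\Lambda(\bfx)\leq\one_{\gcd(\wx,\Pi)=1}$;
\item[(ii)] $|\lambda_\bfk|\leq1$, and if $\lambda_\bfk\neq0$ then
$k_i\mid\Pi$ and $k_i\ll z^{2m+6}$ for every $i$;
\item[(iii)] $\EE\Lambda(\bfX)\gg(\log z)^{-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be a large constant, to be fixed in terms of $\bff$ in the last line of
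the proof. Until then, implied constants are independent of $w$, $z$ and $j$.
Let $z>w$ and $W=\prod_{p\leq w}p$. Divide the primes in $(w,z]$ into the
blocks
\[
\calP_j:=\big\{p>w:z^{2^{-j}}<p\leq z^{2^{1-j}}\big\},\qquad j\geq1.
\]
Below, $j$ runs over the finitely many non-empty blocks, and $\Pi_j$ is the
product of the primes in $\calP_j$. Each block lies in an interval $(y,y^2]$
with $y\geq w$. Since $\log2<3/4$, Mertens' theorem shows for large $w$ that
\begin{equation}\label{eq:block}
\sum_{p\in\calP_j}\frac1p\leq\frac34.
\end{equation}

\emph{The weights.}
Let $r_j$ be the odd member of $\{m+j,m+j+1\}$, and for $x\in\N$ set
\[
U_j(x):=\sum_{\substack{k\mid\gcd(x,\Pi_j)\\\nu(k)<r_j}}\mu(k),\qquad
V_j(x):=\sum_{\substack{k\mid\gcd(x,\Pi_j)\\\nu(k)=r_j}}1.
\]
The Bonferroni inequalities state that
\begin{equation}\label{eq:bonf}
U_j(x)-V_j(x)\leq\one_{\gcd(x,\Pi_j)=1}\leq U_j(x).
\end{equation}
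Put
\[
\calU_j(\bfx):=\prod_{i=1}^nU_j(x_i),\qquad
\calV_j(\bfx):=\sum_{i=1}^nV_j(x_i)\prod_{i'\neq i}U_j(x_{i'}),
\]
and define
\[
\Lambda(\bfx):=\one_{\gcd(\wx,W)=1}
\Big(\prod_j\calU_j(\bfx)-\sum_j\calV_j(\bfx)\prod_{j'\neq j}\calU_{j'}(\bfx)\Big).
\]

To prove (i), start from $\prod_{i,j}U_j(x_i)$ and replace the factors, one at
a time, by $\one_{\gcd(x_i,\Pi_j)=1}$. By~\eqref{eq:bonf} no factor increases
or becomes negative. Hence the step at $(i,j)$ lowers the product by at most
$V_j(x_i)\prod_{(i',j')\neq(i,j)}U_{j'}(x_{i'})$. Summing over the steps gives
(i).

For (ii), write $\one_{\gcd(x_i,W)=1}=\sum_{k\mid\gcd(x_i,W)}\mu(k)$ and
multiply out. A vector $\bfk$ arises at most once, since it determines the pair
$(i,j)$, if there is one, at which a factor $V_j(x_i)$ was used. Thus
$|\lambda_\bfk|\leq1$. Each $k_i$ divides $\Pi$ and has at most $r_j$ prime
factors in $\calP_j$, so
\[
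k_i\leq W\prod_{j\geq1}z^{2^{1-j}(m+j+1)}=Wz^{2m+6}.
\]

\emph{The mean value.}
Let $u_j=\EE\,\calU_j(\bfX)$ and $v_j=\EE\,\calV_j(\bfX)$.
By~\eqref{eq:bonf}, $u_j\geq\prod_{p\in\calP_j}\pi_p>0$. The sets $I_p$ are
independent, so
\[
\EE\Lambda(\bfX)=\prod_{p\leq w}\pi_p\cdot\prod_ju_j\cdot
\Big(1-\sum_j\frac{v_j}{u_j}\Big).
\]
In view of~\eqref{eq:pi}, part (iii) will follow once we show that
$\sum_jv_j/u_j\leq1/2$.

Let $\bar u_j$ and $\bar v_j$ be the mean values of $U_j$ and $V_j$ on $\N$.
By~\eqref{eq:block} and~\eqref{eq:bonf},
\[
\bar u_j\geq\prod_{p\in\calP_j}\Big(1-\frac1p\Big)\geq\frac14,\qquad
\bar v_j\leq\frac{(3/4)^{r_j}}{r_j!}\leq\frac{1}{3n\cdot4^j}.
\]
In the last step we used $m\geq3$, which gives $r_j\geq4$ and
$r_j!\geq4^jm!\geq4^jn$.

Both $\calU_j$ and $\calV_j$ are linear combinations, with coefficients
$0,\pm1$, of the functions $\one_{\bfk\mid\bfx}$ with $k_1,\ldots,k_n$ dividing
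$\Pi_j$. If each $\PP(\bfk\mid\bfX)$ were replaced by $1/\wk$, then $u_j$ and
$v_j$ would become $\bar u_j^n$ and $n\bar v_j\bar u_j^{n-1}$. To bound the
error in doing so, write $\PP(\bfk\mid\bfX)$ as a product over $p\in\calP_j$,
insert~\eqref{eq:approx} and expand. With
$\Delta_j:=\sum_{p\in\calP_j}p^{-1-\delta}$ and a constant $C=C(\bff)$, this
gives
\begin{align*}
\sum_{k_1,\ldots,k_n\mid\Pi_j}\Big|\PP(\bfk\mid\bfX)-\frac1{\wk}\Big|
&\leq\prod_{p\in\calP_j}\Big(\Big(1+\frac1p\Big)^n+\frac{C}{p^{1+\delta}}\Big)
-\prod_{p\in\calP_j}\Big(1+\frac1p\Big)^n\\
&\leq e^{3n/4}\big(e^{C\Delta_j}-1\big)\ll\Delta_j,
\end{align*}
by~\eqref{eq:block}. Therefore
\[
u_j=\bar u_j^n+O(\Delta_j),\qquad v_j=n\bar v_j\bar u_j^{n-1}+O(\Delta_j).
\]
Now $\sum_j\Delta_j\ll w^{-\delta}$ and $\bar u_j^n\geq4^{-n}$. For large $w$
it follows that $v_j/u_j=n\bar v_j/\bar u_j+O(\Delta_j)$, whence
\[
\sum_j\frac{v_j}{u_j}\leq\frac43\sum_{j\geq1}4^{-j}+O(w^{-\delta})
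=\frac49+O(w^{-\delta}).
\]
We fix $w$ so large that this is at most $1/2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:SS}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $z=B^{\theta/(2m+7)}$ in Proposition~\ref{prop:sieve}, and fix $\vartheta$
with $\frac{2m+6}{2m+7}\theta<\vartheta<\theta$. For large $B$, part (ii) shows
that $\lambda_\bfk$ is supported on $|\bfk|\leq B^\vartheta$. By part (i), the
number of zeros in question is at least $\sum_\bfk\lambda_\bfkN(\bfk)$.
Theorem~\ref{thm:level} and~\eqref{eq:model} give
\[
\sum_\bfk\lambda_\bfk N(\bfk)
=J\grS B^{n-Rd}\,\EE\Lambda(\bfX)+O(B^{n-Rd-\eta}).
\]
Since $J\grS>0$, part (iii) shows that this is $\gg B^{n-Rd}(\log B)^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
The rank hypothesis includes~\eqref{eq:birch}. From $K>K_0\geq Rd$ we get
$2K\leq E\leq6K$, and so
\[
\theta'\leq\frac{1-K_0/K}{8R(R+1)d}=\frac{R+3}{8(R+1)}\,\theta\leq\frac\theta4.
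\]
By Stirling's formula $m\sim\log n/\log\log n$ as $n\to\infty$. Hence there is
an absolute constant $c_0$ with $2m+7\leq4c_0\log n/\log\log n$ for all
$n\geq5$. Then
\[
\theta'\frac{\log\log n}{c_0\log n}\leq\frac{\theta}{2m+7},
\]
and the lower bound follows from Theorem~\ref{thm:main}.

Finally, $\grB(\bff)$ is an integer, so $K\geq K_0+2^{1-d}$ and
$1-K_0/K\gg_{d,R}1$. As $Rd\leq K_0$ and $E\leq6K$, each of the four terms
defining $\theta'$ is $\gg_{d,R}1$.
\end{proof}

\end{document}
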